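# Isolating a two-dimensional quantum gas in the dark plane of a modulated beat-note lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency-selective heating in a beat-note superlattice has recently been used to isolate one layer of a dipolar gas at a fixed distance from a microscope objective. In that scheme the retained layer is shaken as strongly as its neighbors and is protected only by a small detuning. We show theoretically that modulating the same two beams in antiphase creates a dark plane, where the perturbation is of fourth order in the atomic displacement, while the surrounding planes feel a force. One broadband waveform then addresses all unwanted planes, with no resonance to calibrate. We derive bounds on the absorbed energy that hold to all orders in the drive, for arbitrary interactions, statistics and temperature. For the existing dysprosium lattice and 3 ms of noise, they evaluate to a lower bound of about 3 μK per atom in each of the ten nearest planes and an upper bound of about 0.2 nK in the dark one. A third beam extends the method to bilayers.

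## I. INTRODUCTION

Planar gases of magnetic atoms combine reduced dimensionality with long-range, anisotropic interactions [1]. They have revealed dipolar quantum solids in lattices [2] and interlayer coupling in closely spaced bilayers [3]. Observing such systems atom by atom [4] requires a single layer that stays in focus and survives its preparation at low temperature.

Höllrigl, Kreyer, Grimm and Kirilov [5] addressed the first requirement with a beat-note superlattice (BNSL) [6] reflected from the microscope objective itself. The vibrational frequency differs from plane to plane, so unwanted planes can be excited by a sequence of resonant pulses and then evaporated. The drive, however, acts on the retained plane as well. How much energy that plane absorbs depends on the intensity calibration and on the line shape of a dense, interacting gas.

We propose to remove the coupling to the retained plane. With a suitable ratio of modulation amplitudes, both the force and the change of curvature vanish at the antinode of the envelope. The total absorption strength of the plane located there, summed over all frequencies, is about $5\times10^4$ times smaller than that of its neighbors for the lattice of Ref. [5]. On the slope of the envelope, where that experiment operates, the corresponding factor is close to one. Because the protection is independent of line shapes, it can be turned into nonperturbative bounds for the interacting gas.

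Section II reviews earlier methods and constructs the modulation, and Sec. III specifies the model. The heating bounds are derived in Sec. IV A and evaluated in Secs. IV B and IV C. Section V treats the emptying of unwanted planes and the extension to bilayers. Section VI summarizes the results and their limits.

## II. SELECTION OF A SINGLE LATTICE PLANE

### A. Existing methods

Microwave slicing in a magnetic gradient [7,8] is well established for alkali atoms but poorly suited to lanthanides [1,5]. Large-spacing and accordion lattices load one plane without discarding atoms [9,10], but their planes are usually not tied to the objective. Matter-wave refocusing recently collected $95^{+5}_{-6}\%$ of a ytterbium sample in one layer, which then had to be recooled [11]. The BNSL method [5] is tied to the objective and works with degenerate gases. Its reported temperatures are 123(2) nK after loading and 180(5) nK after selection.

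Several ingredients of our proposal are known. A second standing wave couples linearly to the motion in some sites and quadratically in others [12,13]. Nodes of a driving field can protect selected sites [14], and spatially structured modulation can empty others [15,16]. Selection rules can shield a condensate from lattice modulation [17], and correlating the noise on two lattice parameters can suppress heating [18]. We have not found in earlier work the simultaneous cancellation at one BNSL plane, its use for layer isolation, or the heating bounds of Sec. IV A.

### B. Beat-note potential under balanced modulation

Consider two retroreflected beams with wave numbers $k_1>k_2$ and lattice depths $V_{1,2}$. We define $k_\pm=k_1\pm k_2$, $\varepsilon=k_-/k_+$ and $u=k_+z$. Up to a constant, the potential is

$$
-\frac{V_1}{2}\cos(u+b)-\frac{V_2}{2}\cos(u-b),\qquad b=\varepsilon(u-2\pi\eta). \tag{1}
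$$

Here $\eta$ is the distance of the envelope antinode from $u=0$, in lattice spacings. We modulate the depths according to

$$
V_{1,2}(t)=\frac{V_0}{1\pm\varepsilon}\,\bigl[1\pm(1\mp\varepsilon)\,s(t)\bigr], \tag{2}
$$

which keeps $k_1^2V_1+k_2^2V_2$ constant. Both depths remain nonnegative for $|s|\le1/(1+\varepsilon)$.

The potential now has the form $V(u)+s(t)V_0W(u)$. Differentiating Eq. (1) with respect to $u$ gives exactly

$$
\begin{aligned}
V'&=V_0\sin u\cos b,\\
W'&=\cos u\sin b-\varepsilon\sin u\cos b,\\
W''&=-(1-\varepsilon^2)\sin u\sin b .
\end{aligned} \tag{3}
$$

Between two nodes of the envelope, the planes therefore lie at $u=2\pi m$. Plane $m$ has curvature $V_0\cos\beta_m$ and feels a force proportional to

$$
W'(2\pi m)=\sin\beta_m,\qquad \beta_m=\beta\,(m-\eta),\qquad \beta=2\pi\varepsilon . \tag{4}
$$

We set $\eta=0$ unless stated otherwise. Then $W'(0)=0$ and $|W''|\le\varepsilon u^2$. Moreover, $W'$ is monotonic on $[-\pi,\pi]$, with end values $\pm\sin\pi\varepsilon$. Throughout the central well,

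$$
|W'(u)|\le\varepsilon\,\min\bigl(|u|^3/3,\ \pi\bigr). \tag{5}
$$

The perturbation there starts with $-\varepsilon u^4/12$, and we call $m=0$ the dark plane.

## III. MODEL AND PARAMETERS

In a deep lattice we treat each plane as a closed system of $N$ atoms of mass $M$, confined to the cell $|u-2\pi m|\le\pi$. Its Hamiltonian is $H+s(t)G$, with

$$
H=\sum_i\Bigl[\frac{\mathbf p_i^2}{2M}+V(u_i)\Bigr]+U(\mathbf r_1,\dots,\mathbf r_N),\qquad G=V_0\sum_iW(u_i). \tag{6}
$$

The function $U$ contains gravity, the in-plane trap and all interactions within the plane, including dipolar ones. We require only that $H$ be bounded below and have a finite partition function. The atoms may be bosons or fermions and start in equilibrium at any temperature $T$. The model omits photon scattering, the transverse profile of the modulation, and the exchange of atoms or energy between planes.

With $E_B=\hbar^2k_+^2/8M$, the harmonic frequency of the dark plane and the ground-state variance of $u$ are

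$$
\hbar\omega=\sqrt{8E_BV_0},\qquad \sigma^2=\sqrt{2E_B/V_0}. \tag{7}
$$

In plane $m$ the variance is $\sigma_m^2=\sigma^2/\sqrt{\cos\beta_m}$.

Numerical examples refer to the $^{164}$Dy lattice of Ref. [5], with wavelengths of 1053 and 1095 nm, for which $\varepsilon=0.0196$ and $E_B/h=1.06$ kHz. We take the depth quoted there as $V_0=320E_B$. This gives $V_0/k_B=16.2$ μK, $\omega/2\pi=53.4$ kHz and $\sigma^2=0.079$. Energies are quoted in temperature units.

The focus in that experiment lies seven planes from the antinode. At the reported tuning rate of 3.7 μm/nm, changing one wavelength by about 1 nm brings the two together.

## IV. CHARACTERIZATION OF THE HEATING

### A. Bounds for an interacting gas

Let $\Delta E(t)$ be the increase of $\langle H\rangle$ since the start of the modulation, and define

$$
X=\sum_iW'(u_i)^2,\qquad K=\frac{V_0^2k_+^2}{2M}=\frac{V_0\omega^2}{2}.
$$

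For an arbitrary energy $\Lambda$, let $\langle\cdot\rangle_\Lambda$ denote the equilibrium average for $H-\Lambda X$ at the initial temperature. This auxiliary Hamiltonian describes the same gas in a deformed static well.

For white noise, $\overline{s(t)s(t')}=S\,\delta(t-t')$, the noise-averaged energy obeys

$$
\begin{aligned}
\Delta E(t)&\le\Lambda\langle X\rangle_\Lambda\bigl(e^{SKt/\Lambda}-1\bigr)\qquad(\Lambda>0),\\
\Delta E(t)&\ge\Lambda\langle X\rangle_\Lambda\bigl(e^{SKt/\Lambda}-1\bigr)\qquad(\Lambda<0).
\end{aligned} \tag{8}
$$

For any deterministic waveform and any $\Lambda>0$,

$$
\Delta E(t)\le\Lambda\langle X\rangle_\Lambda\,\sinh^2\!\Bigl(\sqrt{K/\Lambda}\int_0^t|s|\,dt'\Bigr). \tag{9}
$$

Both results are exact for the model (6) and follow from two relations.

The first describes a kick of area $\xi$. The kick commutes with $V$ and $U$ and shifts each axial momentum by $-\xi\,\partial G/\partial z_i$. Hence

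$$
e^{i\xi G/\hbar}He^{-i\xi G/\hbar}=H+\xi J+\xi^2KX,\qquad J=\frac{i}{\hbar}[G,H]. \tag{10}
$$

The second controls $\langle X\rangle$ out of equilibrium. Let $F(\Lambda)$ be the free energy of $H-\Lambda X$, and $\Sigma$ the initial entropy. Any state reached by unitary evolution still has entropy $\Sigma$, so the Gibbs variational principle gives

$$
\langle H\rangle-\Lambda\langle X\rangle-T\Sigma\ge F(\Lambda).
$$

Since the initial state is thermal, $\langle H\rangle-T\Sigma=F(0)+\Delta E$. Using the equilibrium state of $H-\Lambda X$ as a trial state for $H$ also gives $F(0)\le F(\Lambda)+\Lambda\langle X\rangle_\Lambda$. Together these yield

$$
\Lambda\langle X\rangle\le\Delta E+\Lambda\langle X\rangle_\Lambda \tag{11}
$$

for either sign of $\Lambda$. The inequality is linear in the state, so it survives averaging over noise. At $\Lambda=0$ it reduces to $\Delta E\ge0$, the passivity of thermal states [19].

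White noise is the limit of independent kicks with $\overline\xi=0$ and $\overline{\xi^2}=S\,dt$, separated by energy-conserving evolution under $H$. Equation (10) therefore gives

$$
\frac{d\,\Delta E}{dt}=SK\langle X\rangle, \tag{12}
$$

the many-body form of the standard noise-heating law [18,20]. By Eq. (11), the right side is at most $SK(\langle X\rangle_\Lambda+\Delta E/\Lambda)$ for $\Lambda>0$, and at least this quantity for $\Lambda<0$. Multiplying by $e^{-SKt/\Lambda}$ and integrating proves Eq. (8).

For a deterministic waveform, $d\Delta E/dt=s\langle J\rangle$. Passivity must still hold if a further kick is applied to the state at time $t$. Thus $\Delta E+\xi\langle J\rangle+\xi^2K\langle X\rangle\ge0$ for every $\xi$, which requires $\langle J\rangle^2\le4K\langle X\rangle\Delta E$. With Eq. (11),

$$
\frac{d\,\Delta E}{dt}\le2|s|\sqrt{K\,\Delta E\,\bigl(\langle X\rangle_\Lambda+\Delta E/\Lambda\bigr)} .
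$$

Substituting $\Delta E=\Lambda\langle X\rangle_\Lambda\sinh^2y$ gives $\dot y\le|s|\sqrt{K/\Lambda}$ wherever $y>0$. This proves Eq. (9).

### B. Plane-resolved heating

We write $e_m=\Delta E/N$ for plane $m$ and measure the noise exposure by the dose $Q=SK\beta^2t$. This is approximately the energy that an atom held at the bottom of a neighboring well would absorb.

For the dark plane we choose $\Lambda=2V_0/\beta^2$. Equations (5) and (8) give

$$
e_0\le\frac{V_0\langle u^6\rangle_\Lambda}{18\pi^2}\,\bigl(e^{Q/2V_0}-1\bigr), \tag{13}
$$

where the moment is per atom. By Eq. (5), the auxiliary potential differs from $V$ by at most $V_0\min(u^6/18\pi^2,\,1/2)$. It is essentially unchanged near the minimum and retains about three quarters of the barrier.

For the other planes we choose $\Lambda=-V_0\cos\beta_m/(4\sin^2\beta_m)$ and obtain

$$
e_m\ge\frac{c_mV_0\cos\beta_m}{4}\Bigl[1-\exp\Bigl(-\frac{4Q\sin^2\beta_m}{V_0\beta^2\cos\beta_m}\Bigr)\Bigr],\qquad c_m=\frac{\langle W'^2\rangle_\Lambda}{\sin^2\beta_m}. \tag{14}
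$$

Here the auxiliary potential has the derivative

$$
V_0\sin u\Bigl[\cos b-(1-\varepsilon^2)\frac{\cos\beta_m}{2}\,\frac{W'\sin b}{\sin^2\beta_m}\Bigr].
$$

Within the cell, $W'/\sin\beta_m\le1$ and $0<\sin b/\sin\beta_m\le3/2$. The bracket thus exceeds $\cos b-\frac34\cos\beta_m$, which is positive for $1\le|m|\le5$. The auxiliary potential is a single well with about half the original curvature.

Equations (13) and (14) are exact, and the gas enters them only through two equilibrium averages. We evaluate these for a quasi-two-dimensional gas, whose thermal and interaction energies are small compared with $\hbar\omega=2.6$ μK. The harmonic ground state gives

$$
\langle u^6\rangle_\Lambda\simeq15\sigma^6,\qquad c_m\simeq1-\sqrt2\,\sigma_m^2 .
$$

The relative corrections are of order $\sigma^2$ and of the interaction energy divided by $\hbar\omega$. All numerical values below carry this uncertainty.

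For $S=2\times10^{-7}$ s, the dose $Q=V_0/2$ is reached in 2.9 ms. The bounds then evaluate to

$$
e_0\lesssim0.2\ \text{nK},\qquad e_m\gtrsim2.9\ \mu\text{K}\quad(1\le|m|\le5). \tag{15}
$$

The same waveform at half the lattice intensity gives 0.13 nK and 1.1 μK, respectively, so no recalibration is needed. For small doses, Eq. (12) gives the selectivity

$$
\frac{e_{\pm1}}{e_0}\simeq\frac{12\pi^2}{5}\Bigl(\frac{V_0}{2E_B}\Bigr)^{3/2}\approx5\times10^4, \tag{16}
$$

independently of the wavelength difference.

For comparison, Eq. (4) shows that the squared force on the plane $|m|=7$ is 1.3 times that on its inner neighbor. Frequency addressing separates these two planes only through a 6.5% difference in frequency. An intensity change of about 13% moves one resonance onto the position of the other.

White noise is an idealization, since laser powers are bounded. At the above level, noise that is flat up to 150 kHz has an rms amplitude of 0.25, well inside the range of Eq. (2). The effect of restricting the spectrum follows from second-order perturbation theory. Let $E_j$ and $w_j$ be the many-body energies and thermal weights, and let $\tilde s(\Omega)=\int s\,e^{i\Omega t}dt$. Then

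$$
\Delta E^{(2)}=\sum_{E_l>E_j}(w_j-w_l)\frac{E_l-E_j}{\hbar^2}\,|G_{lj}|^2\,\Bigl|\tilde s\Bigl(\frac{E_l-E_j}{\hbar}\Bigr)\Bigr|^2\le K\langle X\rangle_0\max_\Omega|\tilde s|^2 . \tag{17}
$$

The inequality holds because every term is nonnegative and the sum without $|\tilde s|^2$ equals $K\langle X\rangle_0$, which is the f-sum rule. At this order, filtering the noise can only reduce the heating of the dark plane.

Short bounded pulses are covered to all orders by Eq. (9), which becomes

$$
e_0\le\frac{V_0\langle u^6\rangle_\Lambda}{18\pi^2}\,\sinh^2\!\Bigl(\pi\varepsilon\omega\int|s|\,dt\Bigr). \tag{18}
$$

Two periods of $s=0.9\sin\omega t$ last 37 μs and give $e_0\lesssim0.14$ nK. In the harmonic approximation the same pulse deposits $K\beta^2|\tilde s(\omega)|^2\approx4$ μK per atom in the planes $m=\pm1$. This value is independent of interactions, because a uniform force excites only the center of mass [21].

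### C. Tolerances

An error in the ratio of the modulation amplitudes adds a common-mode term, $W'\to W'+\zeta\sin u\cos b$. Including also an offset $\eta$, the central plane has $W'\simeq-\beta\eta+\zeta u-\varepsilon u^3/3$. A Gaussian average gives the ratio of the initial heating rates,

$$
\frac{\dot e_0}{\dot e_{\pm1}}\simeq\eta^2+\frac{\sigma^2}{4\pi^2}\Bigl(\frac{\zeta}{\varepsilon}-\sigma^2\Bigr)^2+\frac{\sigma^6}{6\pi^2},\qquad |\zeta|\sigma\ll\beta . \tag{19}
$$

At a distance $L$ from the mirror, a drift $\delta\nu$ of one laser causes $|\eta|=L\,\delta\nu/(c\varepsilon)$. For $L=160$ μm and $\delta\nu=100$ MHz this is $2.7\times10^{-3}$. With this drift and a 0.4% mismatch of the modulation depths, $|\zeta|=2\times10^{-3}$, the selectivity remains above $10^4$. Gravity shifts the minimum by only $10^{-3}$ in $u$, which is negligible compared with $\sigma$.

The best value of Eq. (19) occurs at $\eta=0$ and $\zeta=\varepsilon\sigma^2$. It corresponds to a selectivity of $6\pi^2/\sigma^6\approx1.2\times10^5$. Single-beam modulation has $|\zeta|\simeq1$ and, with a flat spectrum, heats the central plane and its neighbors at comparable rates.

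No plane on the slope can serve the same purpose. To leading order in $\sigma$ and $\varepsilon$, the heating rate for any $\zeta$ is proportional to $1-x^2+\zeta^2\sigma^2x^{3/2}$, with $x=\cos\beta_m$. This function has no local minimum in $0<x<1$. Under a flat spectrum, a plane on the slope therefore absorbs at least as much as one of its two neighbors.

## V. ISOLATION OF SINGLE PLANES AND BILAYERS

After the modulation, excited atoms are evaporated by lowering the lattice, as in Ref. [5]. For an interacting gas, Eq. (15) provides the energy contrast on which this step acts. For a noninteracting gas we can also bound the populations. We idealize the evaporation as a filter that retains only the axial ground state $\phi$ of each plane.

Apply white noise for an exponentially distributed time with mean $\tau$. The probability $p_m$ of passing the filter then satisfies

$$
\frac{1}{1+\gamma_m\tau}\le p_m\le\iint\frac{|\phi(u)|^2|\phi(u')|^2\,du\,du'}{1+\tau\,\Gamma(u,u')}, \tag{20}
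$$

where

$$
\Gamma(u,u')=\frac{SV_0^2}{2\hbar^2}\bigl[W(u)-W(u')\bigr]^2,\qquad \gamma_m=\frac{SV_0^2}{\hbar^2}\,\mathrm{Var}_\phi W .
$$

These bounds hold in the full anharmonic well.

To prove them, we adapt a resolvent estimate from the theory of nonreversible Markov processes [22]. Let $h$ be the axial Hamiltonian and $P=|\phi\rangle\langle\phi|$. The noise-averaged state obeys $\dot\rho=-(i/\hbar)[h,\rho]-\mathcal D\rho$, where $\mathcal D$ multiplies the kernel $\rho(u,u')$ by $\Gamma(u,u')$. Averaging over the duration gives

$$
\mathcal B\bar\rho+\frac{i\tau}{\hbar}[h,\bar\rho]=P,\qquad \mathcal B=1+\tau\mathcal D .
$$

The map $\mathcal B$ is positive with respect to the scalar product $(A,A')=\mathrm{Tr}\,A^\dagger A'$. We take the scalar product of the last equation with $\bar\rho$ and with $P$. The commutator drops out in both cases, leaving

$$
p_m=(P,\bar\rho)=(\bar\rho,\mathcal B\bar\rho),\qquad (P,\mathcal B\bar\rho)=1 .
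$$

The Cauchy–Schwarz inequality now gives $p_m^2\le(P,\mathcal B^{-1}P)\,p_m$ and $1\le(P,\mathcal BP)\,p_m$. These are the two sides of Eq. (20).

For a Gaussian $\phi$ and a locally linear $W$, the upper bound is at most $\sqrt{\pi/(2\gamma_m\tau)}$. In the dark plane $\mathrm{Var}_\phi W\simeq\frac23\varepsilon^2\sigma^8$, so that $\gamma_0/\gamma_1\simeq\sigma^6/6\pi^2$. With $\gamma_1\tau=2\pi$, each cycle of noise and filtering at least halves the unwanted populations. Reducing them to a fraction $\delta$ costs the dark plane a fraction of at most about

$$
\frac{\sigma^6}{3\pi}\log_2\frac1\delta\approx5\times10^{-5}\,\log_2\frac1\delta . \tag{21}
$$

A single frequency sweep is more efficient, although we can treat it only in the rotating-wave approximation and in the limit of a wide sweep. For $s=a\cos(\Omega_0t+\dot\Omega t^2/2)$, vibrational level $j$ has slope $-j\hbar\dot\Omega$ in the rotating frame. It couples to level $j+1$ with strength $aV_0W_{j,j+1}/2$.

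The Brundobler–Elser formula [23,24] applies to a finite Hamiltonian $A+Bt$ with diagonal $B$. It states that a level $0$ with strictly extremal slope survives with probability $\exp(-2\pi\sum_{l\ne0}|A_{0l}|^2/\hbar|B_{00}-B_{ll}|)$. The axial ground state is such a level. Regardless of the anharmonic level spacings,

$$
p_m=\exp\Bigl(-\frac{\pi a^2V_0^2|W_{01}|^2}{2\hbar^2|\dot\Omega|}\Bigr)\simeq\exp\Bigl[-\frac{Q}{\hbar\omega}(m-\eta)^2\Bigr]. \tag{22}
$$

The last form uses $W_{01}\simeq\sigma\beta_m$ near the antinode. The dose is now $Q=K\beta^2|\tilde s|^2$, with $|\tilde s|^2=\pi a^2/2|\dot\Omega|$.

A sweep from 35 to 70 kHz in 10 ms with $a=0.2$ has $Q\approx15\hbar\omega$. For intensity errors up to $\pm30\%$, it crosses the $0\to1$ lines of all planes with $|m|\le5$ and stays below the $0\to2$ line of the dark plane. At the nominal intensity, Eq. (22) gives $p_{\pm1}<10^{-6}$, and a dark-plane loss of $10^{-4}$ for a 100 MHz drift. For an aligned, interacting dark plane, Eq. (17) limits the second-order heating by this sweep to about 0.8 nK.

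A bilayer requires two dark planes, which a third beam can provide. Consider three standing waves with spatial frequencies $k_+$ and $(1\pm\varepsilon)k_+$ and a common potential maximum at $u=0$. Choose their force amplitudes as $\frac12V_0(1-s\cos\pi\varepsilon)$ for the central wave and $\frac14V_0(1+s)$ for each of the others. Then

$$
V'=-V_0\sin u\,\cos^2\frac{\varepsilon u}{2},\qquad W'=\frac12\sin u\,\bigl(\cos\pi\varepsilon-\cos\varepsilon u\bigr). \tag{23}
$$

The planes lie at odd multiples of $\pi$, and $W'$ has double zeros in the adjacent pair $u=\pm\pi$. Equations (8) and (9) did not use the form of $W$. They apply to this pair as one system, including its interlayer interaction.

For small $\varepsilon$ and a displacement $v$ from the minimum, $|W'|\simeq\pi\varepsilon^2v^2/2$ in the pair and $|W'|\simeq2\pi^2\varepsilon^2|v|$ in the next planes. The initial selectivity is therefore $16\pi^2/3\sigma^2\approx7\times10^2$. Heating is slower than in the single-plane scheme by the factor $\pi^2\varepsilon^2\sigma^2$, which favors more widely spaced wavelengths. For $\varepsilon=0.05$ and the noise level used above, the next planes initially gain about 30 nK/ms.

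## VI. CONCLUSION AND OUTLOOK

Balanced modulation makes the antinode plane of a BNSL nearly insensitive to a drive that strongly heats the surrounding planes. It uses the two existing beams and keeps the reference to the objective. One waveform replaces the sequence of calibrated pulses, and the heating contrast exceeds $10^4$. The bounds (13), (14) and (18) hold to all orders in the drive for an interacting gas. Only their numerical evaluation uses the quasi-two-dimensional approximation.

These results are theoretical and concern the modulation step. We have bounded the residual population of unwanted planes only for noninteracting atoms and an ideal filter. Evaporation, collisions with escaping atoms and dipolar coupling to hot neighbors can also warm the sample, so the full temperature rise seen in Ref. [5] need not disappear. Unlike compression and refocusing, the method discards the atoms in the other planes.

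A direct test would apply noise without evaporation and measure the energy of each plane by matter-wave magnification [5]. The initial heating should follow $\sin^2\beta_m$, with a minimum whose position gives $\eta$. Since the bounds hold for any one-body modulation, they also apply to horizontal BNSLs used to isolate single tubes.

## DATA AVAILABILITY

No experimental or simulated data were generated. The numerical values follow from the formulas and parameters in the text.
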